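# Semirandom independent sets without Grothendieck's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKenzie, Mehta and Trevisan proved that a planted independent set of size $k=\Omega(n^{2/3}/p)$ can be list-recovered in the Feige–Kilian semirandom model. We give an elementary one-page proof. Once the semidefinite program is required to have nonnegative entries, Grothendieck's inequality can be replaced by $t\le\arcsin t$, and the rounding by one thresholded matrix product. The same page proves their approximation theorem. A separate short argument extends exact recovery to $k=\Omega(n^{2/3}/p^{1/3})$ whenever $pk\ge(1+\delta)\ln n$.

## 1. Introduction

### The model

Let $V$ be a set of $n$ vertices, let $S\subseteq V$ have size $k$, and put $\bar S=V\setminus S$. Each pair in $S\times\bar S$ becomes an edge independently with probability $p$. An adversary sees these edges and then adds any edges that do not lie inside $S$. The algorithm receives the resulting graph $G$.

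The adversary can create other independent sets that look like $S$. The goal is therefore to output a short list that contains $S$.

### Previous results

Feige and Kilian [FK] gave a randomized algorithm that finds an independent set of size $k$ when $k=\alpha n$ and $pk>(1+\delta)\ln n$, for constants $\alpha,\delta>0$.

McKenzie, Mehta and Trevisan [MMT] gave a deterministic algorithm for sublinear $k$. It outputs at most $n$ sets including $S$ when $k=\Omega(n^{2/3}/p)$. It finds an independent set of size $(1-\varepsilon)k$ when $k=\Omega_\varepsilon(n^{2/3}/p^{1/3})$. Their proof rests on Grothendieck's inequality, as does its extension to hypergraphs by Khanna, Louis and Paul [KLP].

For $p=1/2$, Buhai, Kothari and Steurer [BKS] reach $k\ge n^{1/2+\varepsilon}$ in time $n^{O(1/\varepsilon)}$ using the sum-of-squares hierarchy. They improve on [MMT] whenever $p\ge n^{-0.001}$. Their framework also gives another route to the $n^{2/3}$ bound, through a random-matrix norm estimate, a biclique certificate and the rounding of a pseudo-distribution.

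In the weaker model of Charikar, Steinhardt and Valiant [CSV], the adversary cannot add edges between $S$ and $\bar S$. There, for $p=1/2$, a greedy algorithm works for $k=\Omega(\sqrt{n\log n})$ [BBKS, GW]. These results do not imply the theorem of [MMT].

### What is new

Our main contribution is a simpler proof of Theorems 1.2 and 1.1 of [MMT], for all $p$ and against the full adversary. We obtain explicit constants.

**Theorem 1.** *There is a deterministic polynomial-time algorithm, whose only input is $G$, with the following guarantees.*

**(a)** *If $k\ge 12\,n^{2/3}/p$, then with probability $1-o(1)$ it outputs a list of at most $n$ independent sets, one of which is $S$. In particular, it finds an independent set of size at least $k$.*

**(b)** *If $0<\varepsilon<1$ and $k\ge(20/\varepsilon)^{2/3}\,n^{2/3}/p^{1/3}$, then with probability $1-o(1)$ it finds an independent set of size at least $(1-\varepsilon)k$.*

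We add the constraints $X_{uv}\ge0$ to the semidefinite program of [MMT]. This removes two parts of their argument.

1. **Grothendieck's inequality is not needed, and no random-matrix estimate takes its place.** A random hyperplane turns an inner product $t$ into a sign correlation $\frac2\pi\arcsin t$. In the standard proof of Grothendieck's inequality, the difficulty is to undo the arcsine in a sum whose coefficients have both signs. In our sum, the negative coefficients occur only where $t=0$. For nonnegative $t$, the inequality $t\le\arcsin t$ can therefore be applied term by term.

2. **The geometric rounding is not needed.** The proof in [MMT] finds a spherical cap containing most of $S$, shows that it is an independent set, and completes it greedily. With nonnegative entries, a row of $X$ is already close to the indicator vector of $S$ in $\ell_1$. Multiplying that row by the adjacency matrix reveals $S$.

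The $\ell_1$ estimate also yields a stronger result, which to my knowledge is new. It is not used in the proof of Theorem 1.

**Theorem 2.** *For every $\delta>0$ there are a constant $C$ and a deterministic polynomial-time algorithm with the following property. If*
$$k\ge C\,n^{2/3}/p^{1/3}\qquad\text{and}\qquad pk\ge(1+\delta)\ln n,$$
*then, given $G$ and $k$, with probability $1-o(1)$ it outputs at most $n$ independent sets, one of which is $S$.*

For $k=\alpha n$ and large $n$, the second condition implies the first. So Theorem 2 also contains a deterministic version of the Feige–Kilian theorem.

### Borrowed ideas

From [MMT] we keep the underlying program, a "crude SDP" in the sense of [KMM]. We also keep their block-replacement argument and their union bound over sign vectors (see also [GV]).

Nonnegativity constraints go back to Schrijver [Sc]. They are implied by the program of [KLP], whose analysis still uses Grothendieck's inequality. The random-hyperplane identity is familiar from Goemans and Williamson [GoW]. Nesterov [Ne] compares $X$ with its entrywise arcsine in the semidefinite order, whereas we compare them entry by entry.

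The only outside result needed for Theorem 1 is that the program can be solved in polynomial time.

## 2. Proof of Theorem 1

### The algorithm

Let $A$ be the adjacency matrix of $G$. Compute a feasible solution $X$, with value within $1/2$ of the optimum, of
$$
\text{maximize }\sum_{u,v\in V}X_{uv}
\quad\text{subject to}\quad
X\succeq0,\quad X_{uu}=1,\quad X_{uv}\ge0,\quad X_{uv}=0\ \text{ for } uv\in E(G).
$$
For part (a), output those of the $n$ sets
$$S_u=\{v\in V:\ (XA)_{uv}\le3n^{2/3}\},\qquad u\in V,$$
that are independent.

The ellipsoid method [GLS] finds such an $X$ deterministically in polynomial time. Indeed, in the $N$ coordinates indexed by non-edges, the feasible region lies in $[0,1]^N$ and, by diagonal dominance, contains $[0,1/n]^N$.

### The random edges

Put $d=pk$. Both parts of the theorem have $d\ge1$. For $(u,v)\in S\times\bar S$, let $\xi_{uv}\in\{0,1\}$ indicate that $uv$ is one of the random edges.

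We use one Chernoff bound. For fixed signs $c_{uv}=\pm1$ on a set of at most $m$ pairs, and for $0<\lambda\le1$,
$$\Pr\Big[\sum c_{uv}(p-\xi_{uv})\ge2\lambda pm\Big]\le e^{-\lambda^2pm}.$$
This is Markov's inequality for the exponential of $\lambda$ times the sum. Each factor has expectation at most $e^{\lambda^2p}$, because $e^t\le1+t+t^2$ for $|t|\le1$.

Take $m=kn$ and $\lambda=1/\sqrt d$, and apply a union bound over the $2^n$ sign vectors. With probability at least $1-(2/e)^n$,
$$\sum_{u\in S,\,v\in\bar S}(p-\xi_{uv})\,s_us_v\le2n\sqrt d\qquad\text{for all }s\in\{\pm1\}^V.\tag{1}$$
Next take $m=k$, $\lambda=1/4$ and all signs positive. With probability at least $1-ne^{-d/16}$,
$$\text{every vertex of }\bar S\text{ has more than }d/2\text{ neighbours in }S.\tag{2}$$
We need nothing else about the random edges, so what follows holds for every adversary.

### The key estimate

Write $X_u$ for row $u$ of $X$, and $\mathbf 1_S$ for the indicator vector of $S$.

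**Lemma.** *If (1) holds, then*
$$\frac1k\sum_{u\in S}\|X_u-\mathbf 1_S\|_1\le\frac{10n}{\sqrt d}.$$

*Proof.* Write $X_{uv}=\langle x_u,x_v\rangle$ with unit vectors $x_u$. All entries of $X$ lie in $[0,1]$, so $\sum_{u\in S}\|X_u-\mathbf 1_S\|_1=D+L$, where
$$D=\sum_{u,v\in S}(1-X_{uv}),\qquad L=\sum_{u\in S,\,v\in\bar S}X_{uv}.$$

Replace the $S\times S$ block of $X$ by all ones, and the two off-diagonal blocks by zeros. The new matrix is feasible because $S$ is independent. The objective changes by $D-2L$, so $D\le2L+\frac12$.

To bound $L$, let $g$ be a standard Gaussian vector and put $s_u=\operatorname{sign}\langle g,x_u\rangle$. A random hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$. Hence $\mathbb E_g[s_us_v]=\frac2\pi\arcsin X_{uv}$. For every $(u,v)\in S\times\bar S$ we have
$$pX_{uv}\le(p-\xi_{uv})\arcsin X_{uv}.$$
Indeed, if $\xi_{uv}=1$ then both sides are zero, and if $\xi_{uv}=0$ then this is $t\le\arcsin t$ on $[0,1]$. Summing and using (1),
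$$pL\le\frac\pi2\,\mathbb E_g\sum_{u\in S,\,v\in\bar S}(p-\xi_{uv})\,s_us_v\le\pi n\sqrt d.$$
Thus $L/k\le\pi n/\sqrt d$. Since $n/\sqrt d\ge1$, we conclude that $(D+L)/k\le(3\pi+\frac12)\,n/\sqrt d\le10n/\sqrt d$. ∎

### Proof of part (a)

Here $d\ge12n^{2/3}$, so (1) and (2) hold with probability $1-o(1)$. Since $10/\sqrt{12}<3$, the Lemma gives a vertex $u\in S$ with $\|X_u-\mathbf 1_S\|_1\le3n^{2/3}$.

For every $v$, the entry $(XA)_{uv}=\sum_{z\sim v}X_{uz}$ is then within $3n^{2/3}$ of the number of neighbours of $v$ in $S$. That number is $0$ if $v\in S$. By (2), it exceeds $6n^{2/3}$ if $v\notin S$. Hence $S_u=S$. ∎

### Proof of part (b)

For each $u\in V$, start from $T_u=\{v:X_{uv}>1/2\}$. While the set contains an edge, delete both its endpoints. Return the largest of the resulting independent sets.

Assume (1). By the Lemma, some $u$ has
$$|T_u\triangle S|\le2\|X_u-\mathbf 1_S\|_1\le20n/\sqrt{pk}\le\varepsilon k.$$
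Each deletion removes at least one vertex outside $S$ and at most one vertex of $S$. So at least
$$|T_u\cap S|-|T_u\setminus S|=k-|T_u\triangle S|\ge(1-\varepsilon)k$$
vertices remain. ∎

This completes the proof of Theorem 1.

## 3. Exact recovery in sparser graphs: proof of Theorem 2

We keep the program and the Lemma, and replace the threshold by a minimum cut. The use of expansion to clean up an approximate solution goes back to [FK]. The bipartite double cover below is the device of Nemhauser and Trotter [NT].

Fix a rational $\gamma\in(0,1/2)$ so small that $\beta=(1-\gamma)^2-\gamma\ln(1/\gamma)$ satisfies $(1+\delta)\beta\ge1+\delta/2$. Put
$$C=(40/\gamma^2)^{2/3},\qquad\eta=\frac{\gamma^2k}{4n}.$$
The hypothesis $k\ge Cn^{2/3}/p^{1/3}$ says exactly that $\sqrt d\ge10/\eta$. Since $\eta\le\gamma$, it follows that $\gamma\eta d>2$.

**Expansion.** For $T\subseteq\bar S$, let $\Gamma(T)\subseteq S$ be its neighbourhood along the random edges. We claim that, with probability $1-o(1)$,
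$$|\Gamma(T)|>\min\{\gamma d|T|,\ \gamma^2k\}\qquad\text{for all nonempty }T\subseteq\bar S.\tag{3}$$

First let $|T|=t\le\lceil\gamma/p\rceil$. The vertices of $S$ lie in $\Gamma(T)$ independently, each with probability
$$q=1-(1-p)^t\ge pt-\tbinom t2p^2\ge(1-\gamma)pt.$$
Markov's inequality for $\gamma^{|\Gamma(T)|}$ gives
$$\Pr\big[|\Gamma(T)|\le\gamma dt\big]\le\gamma^{-\gamma dt}\big(1-(1-\gamma)q\big)^k\le e^{-\beta dt}\le n^{-(1+\delta/2)t}.$$
The sum over all such $T$ is at most $\sum_{t\ge1}n^{-\delta t/2}=o(1)$.

Any larger $T$ contains a subset of size $\lceil\gamma/p\rceil$. That subset already has more than $\gamma d\cdot\gamma/p=\gamma^2k$ neighbours. This proves (3).

**Algorithm.** For each $u\in V$, give each vertex $v$ the weight $w_v=X_{uv}+\eta$. Find sets $P,Q\subseteq V$ maximizing $w(P)+w(Q)$, subject to no edge of $G$ having one end in $P$ and the other in $Q$. This is a maximum-weight independent set problem in a bipartite graph on two copies of $V$, so one minimum cut computation solves it. Output $P$ if it is independent.

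**Analysis.** Assume (1) and (3). By the Lemma, some $u$ has $\|X_u-\mathbf 1_S\|_1\le\eta n$. For this $u$,
$$\|w-\mathbf 1_S\|_1\le2\eta n=\gamma^2k/2.$$
Let
$$a=|S\setminus P|+|S\setminus Q|,\qquad b=|P\setminus S|+|Q\setminus S|.$$

The pair $(S,S)$ is feasible, so $w(P)+w(Q)-2w(S)\ge0$. We use this in two ways.

- All weights lie in $[\eta,2]$, so $\eta a\le2b$.
- We have $w(P)-w(S)\le-|S\setminus P|+\|w-\mathbf 1_S\|_1$, and likewise for $Q$. So $a\le\gamma^2k$.

Now $\Gamma(Q\setminus S)\subseteq S\setminus P$ and $\Gamma(P\setminus S)\subseteq S\setminus Q$. Both neighbourhoods therefore have size at most $\gamma^2k$, and (3) gives $a\ge\gamma db$. Hence $a\ge(\gamma\eta d/2)\,a$. Since $\gamma\eta d>2$, this forces $a=0$, and then $b=0$. So $P=S$. ∎

## 4. Selecting $S$ with a random seed

Theorem 3.1 of [MMT] adds that, in the setting of Theorem 1(a), a uniformly random vertex of $S$ identifies $S$ with probability $1-o(1)$. For completeness we derive this too, using the small-intersection idea of [St, MMT].

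Keep an independent set $I$ on the list only if both of the following hold:

- $I=S_u$ for at least $n^{2/3}/3$ vertices $u$.
- Every vertex outside $I$ has more than $6n^{2/3}$ neighbours in $I$.

At most $3n^{1/3}$ sets remain. Return one that contains the seed.

Assume (1) and (2). The average in the Lemma is less than $2.9\,n^{2/3}$. So at least $k/30\ge n^{2/3}/3$ rows have error at most $3n^{2/3}$, and each of them gives $S_u=S$. Together with (2), this shows that $S$ remains.

Let $m=\lceil3\ln n/p\rceil$. Since $p\ge12n^{-1/3}$, we have $m\le6n^{2/3}$. Except with probability $n^{2m}e^{-pm^2}\le n^{-m}$, there is an edge between every $m$-subset of $S$ and every $m$-subset of $\bar S$.

Suppose $I\ne S$ remains. By (2), $S$ is a maximal independent set, so some vertex of $S$ lies outside $I$. Its neighbours in $I$ all lie in $\bar S$, so $|I\setminus S|\ge m$. As $I$ is independent, $|I\cap S|<m$.

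The seed therefore lies in a remaining set other than $S$ with probability at most $3n^{1/3}m/k=O(n^{-1/3}\ln n)$. ∎
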